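\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{oss}{Remark}

\newcommand{\uvec}{\boldsymbol{u}}
\newcommand{\vvec}{\boldsymbol{v}}
\newcommand{\nvec}{\boldsymbol{n}}
\newcommand{\bvec}{\boldsymbol{b}}
\newcommand{\fvec}{\boldsymbol{f}}
\newcommand{\gvec}{\boldsymbol{g}}
\newcommand{\hvec}{\boldsymbol{h}}
\newcommand{\zvec}{\boldsymbol{z}}
\newcommand{\Jvec}{\boldsymbol{J}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Uniqueness and regularity for a nonlocal Cahn--Hilliard/Hele-Shaw system with unmatched viscosities in 2D and 3D}
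\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We consider a convective nonlocal Cahn--Hilliard equation with singular potential, coupled with Darcy's law for a viscosity that depends on the concentration. For degenerate mobility we prove that weak solutions are unique and depend Lipschitz continuously on the data, in two and three dimensions, for any viscosity contrast and any measurable initial concentration with values in $[-1,1]$. For positive mobility and logarithmic potential we prove instantaneous strict separation, and uniqueness whenever the initial concentration has no discontinuity at a pure phase. In both cases every weak solution is strong for positive times.

\vspace{4mm}
\noindent{\bf AMS (MOS) subject classification:} 35A02, 35B65, 35Q35, 35R09, 76D27, 76S05.

\section{Introduction}

This paper is concerned with the nonlocal Cahn--Hilliard/Hele-Shaw system
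\begin{align}
&\varphi_t+\uvec\cdot\nabla\varphi=\dive\big(m(\varphi)\nabla\mu\big),\label{sy1}\\
&\mu=a\,\varphi-K\ast\varphi+F'(\varphi),\label{sy2}\\
&\nu(\varphi)\,\uvec+\nabla\pi=\mu\,\nabla\varphi+\vvec,\label{sy3}\\
&\dive\uvec=0,\label{sy4}
\end{align}
posed in $Q:=\Omega\times(0,T)$. Here $T>0$ is arbitrary, and $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, is open, bounded, connected and smooth, with outer unit normal $\nvec$.

The equations describe two incompressible fluids that separate while moving through a Hele-Shaw cell or a porous medium. The unknowns are the concentration difference $\varphi\in[-1,1]$, the velocity $\uvec$ and the pressure $\pi$, and $\vvec$ is a given body force. The mobility $m$ and the viscosity $\nu$ depend on $\varphi$. In the chemical potential $\mu$ we have set $(K\ast\varphi)(x):=\int_\Omega K(x-y)\varphi(y)\,dy$, and the usual choices of $a$ are $a=K\ast1$ and $a=0$. The model potential is
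\begin{equation}\label{log}
F(s)=\frac{\theta}{2}\big((1+s)\log(1+s)+(1-s)\log(1-s)\big)-\frac{\theta_c}{2}\,s^2,
\end{equation}
with $\theta>0$ and $\theta_c\ge0$. We impose the conditions
\begin{align}
&m(\varphi)\nabla\mu\cdot\nvec=0,\qquad \uvec\cdot\nvec=0\qquad\mbox{on }\partial\Omega\times(0,T),\label{bcs}\\
&\varphi(0)=\varphi_0\qquad\mbox{in }\Omega.\label{ics}
\end{align}

The local version of this model, in which $-\Delta\varphi$ replaces $a\varphi-K\ast\varphi$, was derived in \cite{LLG}. For its analysis with unmatched viscosities see, e.g., \cite{G,WZ}. The nonlocal equation was obtained from particle dynamics in \cite{GL}. For constant viscosity and mobility and a logarithmic potential, Della Porta, Giorgini and Grasselli \cite{DGG} showed that \eqref{sy1}--\eqref{ics} is well posed and has global strong solutions.

The work closest to ours is that of Cavaterra, Frigeri and Grasselli \cite{CFG}, who treated variable viscosity with degenerate mobility and constructed weak and strong solutions. They proved uniqueness of weak solutions for constant viscosity. For variable viscosity they obtained weak--strong uniqueness if $d=2$. If $d=3$, they obtained it under the additional assumption that the pressure of the strong solution is H\"older continuous in space with an exponent larger than $1/5$. As far as we know, the following problem has remained open.

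\vspace{3mm}
\textbf{(UP)} Decide whether weak solutions to \eqref{sy1}--\eqref{ics} are unique and regular when the viscosity is not constant.

\vspace{3mm}
The difficulty is that the difference of two Darcy laws contains the product $(\nu(\varphi_2)-\nu(\varphi_1))\uvec_1$, while a Darcy velocity with a rough coefficient is in general only slightly better than square integrable.

We solve \textbf{(UP)} completely for degenerate mobility. Weak solutions are unique and become strong instantaneously, with no restriction on the viscosity contrast or on the pressure, and with no regularity of $\varphi_0$. We also treat positive mobilities, for which the diffusion is singular at the pure phases $\pm1$. In that case every weak solution is strong and strictly separated from $\pm1$ for $t>0$. We prove uniqueness for a class of data that contains all continuous $\varphi_0$ and all measurable $\varphi_0$ with $\|\varphi_0\|_{L^\infty(\Omega)}<1$. For positive mobility and large viscosity contrast, data that jump at a pure phase are not covered (see Remark \ref{last}).

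Our starting point is the device by which Frigeri, Rocca and Sprekels \cite[Lemma 2]{FRS} obtained the stability estimate needed to control the planar nonlocal Cahn--Hilliard/Navier--Stokes system (see also \cite{FGK}). One tests with the time derivative of the chemical potential, bounds the second derivatives by $\varphi_t$ through elliptic regularity, and absorbs the convective term. In \cite{FRS} the absorption rests on an $H^1$ bound for the velocity, and in \cite{GGGP,PS} on integrability conditions. Neither is available here. We show that the device needs only the multiplier inequality
\[
\|\zeta\,\uvec\|_{L^2(\Omega)}\le C\,\|\zeta\|_{L^2(\Omega)}^{\alpha}\,\|\zeta\|_{H^1(\Omega)}^{1-\alpha}
\]
with some $\alpha>0$, and that every Darcy velocity with a bounded force satisfies it. This yields the strong regularity and, for positive mobility, the separation rate that controls the initial layer. The same inequality shows that $\varphi(t)$ has small oscillation at distances of order $\sqrt t$. We deduce that the $L^q$ norms of $\uvec(t)$ are $O(t^{(\alpha-1)/2})$, which is enough for uniqueness however small $\alpha$ is.

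Several other tools are borrowed. The H\"older continuity of the pressure was exploited for this system in \cite{CFG}, and its use to control a transport term is known from two-phase flow in porous media \cite{AD}. The comparison of solutions in the dual of $H^1(\Omega)$ follows \cite{FGG}, and the rewriting of the convective term for singular diffusion follows \cite{GGGP}. The separation argument is that of \cite{P}, and the oscillation estimate uses the logarithmic method of \cite{Kr}.

The paper has two further sections. Section 2 fixes the assumptions and contains the estimates for Darcy's law and for the convective equation with a given velocity. In Section 3 we prove existence, separation and H\"older continuity, and then the main result, Theorem \ref{main}.

\section{Preliminary results}

We write $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$, also for vector fields. The norm and scalar product of $H$ are $\|\cdot\|$ and $(\cdot,\cdot)$, the norm of $L^q(\Omega)$ is $\|\cdot\|_q$, and $\langle\cdot,\cdot\rangle$ is the pairing of $V'$ with $V$. The mean value of $w$ over $\Omega$ is $\overline w$. We put
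\[
G_{div}:=\{\uvec\in H:\ (\uvec,\nabla\psi)=0\ \ \forall\,\psi\in V\},
\]
and $P$ is the orthogonal projector onto $G_{div}$. For $x_0\in\overline\Omega$ we set $\Omega_r(x_0):=\Omega\cap B_r(x_0)$ and $Q_r(x_0,t_0):=\Omega_r(x_0)\times(t_0-r^2,t_0)$. Suprema and oscillations of measurable functions are essential ones.

We shall use the following classical facts.

\begin{description}
\item[(F1)] $P$ is bounded in $L^q(\Omega)^d$ for $1<q<\infty$ (see \cite{FM}). By interpolation, its norm $N_q\ge1$ tends to $1$ as $q\to2$.

\item[(F2)] If $\zvec$, $\dive\zvec$ and $\curl\zvec$ belong to $H$ and $\zvec\cdot\nvec=0$ on $\partial\Omega$, then $\zvec\in V$ and $\|\zvec\|_V\le C(\|\zvec\|+\|\dive\zvec\|+\|\curl\zvec\|)$ (see \cite[Ch.~I]{GR}).

\item[(F3)] Let $k$ be measurable with $0<k_1\le k\le k_2$, let $\bvec$ be bounded, and let $\pi\in V$ satisfy $(k\nabla\pi-\bvec,\nabla\psi)=0$ for all $\psi\in V$. Then $|\pi(x)-\pi(y)|\le C\|\bvec\|_\infty|x-y|^\alpha$ on $\overline\Omega$, where $\alpha\in(0,1)$ and $C$ depend only on $\Omega,k_1,k_2$. This is De Giorgi's theorem for the conormal problem (see, e.g., \cite{N}).

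\item[(F4)] For every time interval $I$,
\[
\|w\|_{L^{2+4/d}(\Omega\times I)}^2\le C\Big(\sup_I\|w\|^2+\int_I\|w\|_V^2\,dt\Big),
\]
and the same constant serves for the dilated domains $r^{-1}\Omega$, $r\le1$. Moreover, there is $R_0\in(0,1]$ such that, for $x_0\in\overline\Omega$ and $r\le R_0$, the set $\Omega_r(x_0)$ is star-shaped with respect to a ball of radius $r/8$. Hence Poincar\'e's inequality holds on these sets with a constant $Cr$.

\item[(F5)] If $0\le Y_{j+1}\le c\,b^jY_j^{1+\kappa}$ with $c,\kappa>0$ and $b>1$, and if $0\le Y_0\le c^{-1/\kappa}b^{-1/\kappa^2}$, then $Y_j\to0$ (see \cite[Ch.~II, Lemma 5.6]{LSU}).
\end{description}

Our assumptions on the data are these.

\begin{description}
\item[(H1)] $K\in W^{1,1}_{loc}(\mathbb{R}^d)$ is even, and $a\in W^{1,\infty}(\Omega)$.

\item[(H2)] $\nu$ is Lipschitz continuous on $[-1,1]$, and $0<\hat\nu_1\le\nu\le\hat\nu_2$.

\item[(H3)] $m\ge0$ is Lipschitz continuous on $[-1,1]$, and $F\in C^2(-1,1)$. There are $\hat c_1,\hat c_2>0$ such that
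\[
\lambda(x,s):=m(s)\big(F''(s)+a(x)\big)
\]
satisfies one of the following conditions on $\overline\Omega\times(-1,1)$:

{\bf (D)} \ $\hat c_1\le\lambda(x,s)\le\hat c_2$, and $m(\pm1)=0$;

{\bf (S)} \ $\hat c_1\le(1-|s|)\,\lambda(x,s)\le\hat c_2$.

\item[(H4)] $\vvec\in L^\infty(Q)^d$, and $\varphi_0$ is measurable with $|\varphi_0|\le1$. In case {\bf (S)}, also $|\overline{\varphi_0}|<1$.
\end{description}

\begin{oss}
Let $F$ be given by \eqref{log}, with $\min a>\theta_c-\theta$. Then {\bf (D)} holds for the degenerate mobility $m(s)=1-s^2$, and {\bf (S)} holds for every strictly positive Lipschitz mobility. In both cases $\lambda\ge\hat c_1$.
\end{oss}

Hypotheses {\bf (H1)}--{\bf (H4)} are in force from now on. Unless otherwise stated, $C$ denotes constants that depend only on $\Omega$, $T$, $K$, $a$, $\nu$, $m$, $F$, on a bound for $\|\vvec\|_{L^\infty(Q)}$ and, in case {\bf (S)}, on $\overline{\varphi_0}$. Further dependences are shown by an index.

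To write the weak formulation, we set $B(x,s):=\int_0^s\lambda(x,\sigma)\,d\sigma$, $M(s):=\int_0^sm(\sigma)\,d\sigma$ and
\begin{align*}
&\fvec[\varphi]:=\varphi\,\nabla K\ast\varphi-\tfrac12\,\varphi^2\nabla a,\qquad
\hvec[\varphi]:=m(\varphi)\big(\varphi\nabla a-\nabla K\ast\varphi\big),\\
&\gvec[\varphi]:=\hvec[\varphi]-M(\varphi)\nabla a.
\end{align*}
By Young's inequality for convolutions, on the set $\{|\varphi|\le1\}$ these three maps are bounded in $L^\infty(\Omega)^d$ and Lipschitz continuous from $H$ to $H$. The force $\mu\nabla\varphi$ differs from $\fvec[\varphi]$ by a gradient, and the flux $m(\varphi)\nabla\mu$ equals
\begin{equation}\label{flux}
\Jvec:=\nabla\big(B(\cdot,\varphi)\big)+\gvec[\varphi]=\lambda(\cdot,\varphi)\nabla\varphi+\hvec[\varphi].
\end{equation}
In case {\bf (D)} we put $\lambda(x,\pm1):=\hat c_1$. This choice is harmless, since $\nabla\varphi=0$ a.e.\ on $\{|\varphi|=1\}$. We arrive at the usual notion of solution (cf.\ \cite{CFG,FGG}).

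\begin{defn}
A \emph{weak solution} to \eqref{sy1}--\eqref{ics} is a pair $[\uvec,\varphi]$ such that $\uvec\in L^2(0,T;G_{div})$,
\begin{equation}\label{class}
\begin{split}
&\varphi\in L^2(0,T;V)\cap H^1(0,T;V'),\qquad B(\cdot,\varphi)\in L^2(0,T;V),\\
&|\varphi|\le1,\qquad\varphi(0)=\varphi_0,
\end{split}
\end{equation}
and, a.e.\ in $(0,T)$,
\begin{align}
&\langle\varphi_t,\psi\rangle+(\Jvec,\nabla\psi)=(\varphi\,\uvec,\nabla\psi)\qquad\forall\,\psi\in V,\label{wCH}\\
&P\big(\nu(\varphi)\uvec-\fvec[\varphi]-\vvec\big)=0.\label{wD}
\end{align}
\end{defn}

In case {\bf (D)} the condition on $B(\cdot,\varphi)$ follows from the others. In case {\bf (S)} it includes $|\varphi|<1$ a.e. Note that $\varphi\in C^0([0,T];H)$ and that $\overline\varphi$ is constant in time. For bounded $\psi\in V$ the right-hand side of \eqref{wCH} equals $-(\uvec\cdot\nabla\varphi,\psi)$, and it vanishes if $\psi$ is a Lipschitz function of $\varphi$.

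We first study Darcy's law at a fixed time. Throughout, $\alpha$ is the exponent in {\bf (F3)} for $k_1=1/\hat\nu_2$ and $k_2=1/\hat\nu_1$.

\begin{lem}\label{darcy}
Let $\varphi:\Omega\to[-1,1]$ be measurable, let $\bvec\in H$, and let $\uvec\in G_{div}$ be the solution to $P(\nu(\varphi)\uvec-\bvec)=0$ given by the Lax--Milgram lemma. The following holds, with constants independent of $\varphi$ and $\bvec$.

{\rm (i)} There is $p_0\in(1,2)$ such that $\|\uvec\|_p\le C\|\bvec\|_p$ for $p_0\le p\le2$.

{\rm (ii)} If $\bvec$ is bounded, then $\|\zeta\uvec\|\le C\|\bvec\|_\infty\|\zeta\|^\alpha\|\zeta\|_V^{1-\alpha}$ for all $\zeta\in V$.

{\rm (iii)} For every $q\in(2,\infty)$ there is $\epsilon_q>0$ with the following property. If $\bvec$ is bounded, $r\in(0,1]$, and $|\varphi(x)-\varphi(y)|\le\epsilon_q$ whenever $|x-y|\le r$, then
\[
\|\uvec\|_q\le C_q\,r^{\alpha-1}\|\bvec\|_\infty.
\]
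\end{lem}

\begin{proof}
We have
\begin{equation}\label{meyers}
\uvec=P\big((1-\nu(\varphi)/\hat\nu_2)\,\uvec\big)+\hat\nu_2^{-1}P\bvec .
\end{equation}
By {\bf (F1)}, the number $N_p(1-\hat\nu_1/\hat\nu_2)$ stays below a constant less than $1$ for $p$ near $2$. This gives (i), by the argument of \cite{Me}.

For (ii) and (iii) we may assume $\|\bvec\|_\infty\le1$. Put $k:=1/\nu(\varphi)$, and let $\pi\in V$ satisfy
\begin{equation}\label{dl}
\nu(\varphi)\uvec=\bvec-\nabla\pi.
\end{equation}
Since $k(\bvec-\nabla\pi)\in G_{div}$, {\bf (F3)} yields $|\pi(x)-\pi(y)|\le C_0|x-y|^\alpha$. For $r\in(0,1]$, the function $\pi_r(x):=\inf_{y\in\Omega}\{\pi(y)+C_0r^{\alpha-1}|x-y|\}$ therefore satisfies
\begin{equation}\label{pir}
0\le\pi-\pi_r\le C_0r^\alpha,\qquad|\nabla\pi_r|\le C_0r^{\alpha-1}.
\end{equation}
Let $0\ne\zeta\in C^1(\overline\Omega)$. We multiply \eqref{dl} by $\zeta^2\uvec$ and use that $\uvec$ is orthogonal to $\nabla((\pi-\pi_r)\zeta^2)$. This gives
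\[
\int_\Omega\nu(\varphi)\,\zeta^2|\uvec|^2\,dx=(\bvec-\nabla\pi_r,\zeta^2\uvec)+2\big((\pi-\pi_r)\nabla\zeta,\zeta\uvec\big).
\]
Hence $\|\zeta\uvec\|\le C(r^{\alpha-1}\|\zeta\|+r^\alpha\|\nabla\zeta\|)$. The choice $r=\|\zeta\|/\|\zeta\|_V$ proves (ii) for such $\zeta$. Density and Fatou's lemma extend it to $V$.

For (iii), fix $\epsilon_q$ so small that $|k(x)-k(y)|\le(2\hat\nu_2N_q)^{-1}$ for $|x-y|\le r$. Put $k_r(x):=\inf_{y\in\Omega}\{k(y)+|x-y|/(\hat\nu_1r)\}$. Points with $|x-y|>r$ do not affect the infimum, so
\[
0<k_r\le\hat\nu_1^{-1},\qquad|\nabla k_r|\le(\hat\nu_1r)^{-1},\qquad|1-k_r\nu(\varphi)|\le(2N_q)^{-1}.
\]
We multiply \eqref{dl} by $k_r$ and apply $P$, which annihilates $\nabla(k_r(\pi-\pi_r))$. We find
\[
\uvec-P\big((1-k_r\nu(\varphi))\uvec\big)=P\big(k_r(\bvec-\nabla\pi_r)+(\pi-\pi_r)\nabla k_r\big).
\]
By \eqref{pir}, the right-hand side has $L^q$ norm at most $C_qr^{\alpha-1}$. The operator $\zvec\mapsto P((1-k_r\nu(\varphi))\zvec)$ has norm at most $1/2$ in both $L^2$ and $L^q$. Thus $\uvec$ is given by a Neumann series that converges in $L^q$, and (iii) follows.
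\end{proof}

By Lemma \ref{darcy}(ii) we can fix a constant $C_*$ such that, whenever $|\varphi|\le1$ in $Q$, the solution $\uvec$ to \eqref{wD} satisfies
\begin{equation}\label{mult}
\|\zeta\,\uvec(t)\|\le C_*\|\zeta\|^\alpha\|\zeta\|_V^{1-\alpha}\qquad\forall\,\zeta\in V,\ \mbox{for a.e. }t\in(0,T).
\end{equation}
We denote by $\mathcal U$ the set of all $\uvec\in L^\infty(0,T;G_{div})$ that satisfy \eqref{mult}. For such fields $\|\uvec\|\le C$ and $\|\zeta\uvec\|\le\epsilon\|\zeta\|_V+C_\epsilon\|\zeta\|$ for every $\epsilon>0$. The next result carries the estimate of \cite{FRS} over to this class.

\begin{prop}\label{conv}
For every $\uvec\in\mathcal U$, problem \eqref{class}--\eqref{wCH} has exactly one solution $\varphi$. It satisfies
\begin{align}
&\|\varphi\|_{L^2(0,T;V)\cap H^1(0,T;V')}\le C,\label{low}\\
&\esssup_{0<t<T}\ t\,\|B(\cdot,\varphi(t))\|_V^2+\int_0^Tt\,\big(\|\varphi_t\|^2+\|\Jvec\|_V^2\big)\,dt\le C.\label{high}
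\end{align}
The solutions $\varphi_1,\varphi_2$ that correspond to $\uvec_1,\uvec_2\in\mathcal U$ and to the same $\varphi_0$ obey
\begin{equation}\label{lipu}
\|\varphi_2-\varphi_1\|_{L^2(Q)}\le C\,\|\uvec_2-\uvec_1\|_{L^2(Q)}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: differences.} Let $\varphi_1,\varphi_2$ be two solutions, for the moment with possibly different initial values. Put $\varphi:=\varphi_2-\varphi_1$, $\uvec:=\uvec_2-\uvec_1$ and $\widetilde B:=B(\cdot,\varphi_2)-B(\cdot,\varphi_1)$. Let $\psi$ solve
\begin{equation}\label{neu}
-\Delta\psi=\varphi-\overline\varphi,\qquad\partial\psi/\partial\nvec=0,\qquad\overline\psi=0.
\end{equation}
Then $\|\psi\|_{H^2(\Omega)}\le C\|\varphi\|$. We test the difference of the equations by $\psi$. Since $(\nabla\widetilde B,\nabla\psi)=(\widetilde B,\varphi-\overline\varphi)$ and $\widetilde B\varphi\ge\hat c_1\varphi^2$, we obtain
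\begin{equation}\label{diff}
\begin{split}
\frac12\frac{d}{dt}\|\nabla\psi\|^2+\hat c_1\|\varphi\|^2\le{}&\overline\varphi\int_\Omega\widetilde B\,dx+C\|\varphi\|\,\|\nabla\psi\|\\
&+(\varphi\,\uvec_1+\varphi_2\uvec,\nabla\psi).
\end{split}
\end{equation}
If the initial values agree, then $\overline\varphi=0$. By \eqref{mult}, applied to the components of $\nabla\psi$, the last term is at most $C\|\varphi\|^{2-\alpha}\|\nabla\psi\|^\alpha+\|\uvec\|\,\|\nabla\psi\|$. Young's inequality and Gronwall's lemma give \eqref{lipu}, and hence uniqueness.

\emph{Step 2: approximation.} Extended by zero, $\uvec(t)$ is divergence free in $\mathbb{R}^d$. Let $\Psi_n$ be the flow at time $1/n$ of a smooth, compactly supported vector field that equals $-\nvec$ on $\partial\Omega$. The Piola transform $((\det D\Psi_n)^{-1}D\Psi_n\,\uvec)\circ\Psi_n^{-1}$ is divergence free and supported in $\Psi_n(\overline\Omega)\subset\Omega$. Let $\uvec_n$ be its mollification in space, with a radius $\rho_n$ smaller than the distance from $\Psi_n(\overline\Omega)$ to $\partial\Omega$. Then $\uvec_n\in L^\infty(Q)^d$, $\uvec_n(t)\in G_{div}$, and $\uvec_n\to\uvec$ in $L^2(Q)^d$. By Jensen's inequality and a change of variables,
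\[
\|\zeta\uvec_n\|\le C\sup_{|y|\le\rho_n}\|\zeta(\Psi_n(\cdot)+y)\,\uvec\|.
\]
So $\uvec_n$ satisfies \eqref{mult} with a constant independent of $n$.

Let $\mathcal T$ and $\mathcal T_n$ be the projections of $\mathbb{R}$ onto $[-1,1]$ and $[-1+\frac1n,1-\frac1n]$. Put $\lambda_n(x,s):=\lambda(x,\mathcal T_ns)$, and let $B_n$ and $M_n$ be the primitives in $s$ of $\lambda_n$ and $m\circ\mathcal T_n$ that vanish at $0$. We solve \eqref{wCH}, with initial value $\varphi_0$, velocity $\uvec_n$ and flux
\[
\Jvec_n:=\lambda_n(\cdot,\varphi_n)\nabla\varphi_n+\hvec[\mathcal T\varphi_n]=\nabla W_n+\gvec_n,
\]
where $W_n:=B_n(\cdot,\varphi_n)$ and $\gvec_n:=\hvec[\mathcal T\varphi_n]-M_n(\varphi_n)\nabla a$. If $\varphi_n$ is frozen in $\lambda_n$ and $\hvec$, this is a linear, uniformly parabolic problem with bounded coefficients. Schauder's theorem in $L^2(Q)$ thus provides a solution $\varphi_n\in L^2(0,T;V)\cap H^1(0,T;V')$. The map $\varphi_n\mapsto\gvec_n$ is Lipschitz in $H$, uniformly in $n$, and
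\begin{equation}\label{point}
\hat c_1|\nabla\varphi_n|\le|\lambda_n(\cdot,\varphi_n)\nabla\varphi_n|\le|\Jvec_n|+C.
\end{equation}

Testing by $\varphi_n$ bounds $\varphi_n$ in $L^\infty(0,T;H)\cap L^2(0,T;V)$. By \eqref{mult}, $\varphi_n\uvec_n$ is then bounded in $L^2(Q)^d$. Next we test by $W_n$. The function $\int_0^sB_n(x,\sigma)\,d\sigma$ is nonnegative, and by {\bf (H3)} it is uniformly bounded for $|s|\le1$. Hence
\begin{equation}\label{Jn}
\|\Jvec_n\|_{L^2(Q)}+\|\partial_t\varphi_n\|_{L^2(0,T;V')}\le C.
\end{equation}
We also claim that
\begin{equation}\label{mean}
\|W_n\|_V\le C\,(1+\|\Jvec_n\|)\qquad\mbox{a.e.\ in }(0,T).
\end{equation}
In case {\bf (D)} this follows from $|W_n|\le\hat c_2|\varphi_n|$. In case {\bf (S)}, put $\epsilon_0:=(1-|\overline{\varphi_0}|)/2$. The function $B_n(x,s)$ has the sign of $s$ and is uniformly bounded for $|s|\le1-\epsilon_0$, so that
\[
\epsilon_0|B_n(x,s)|\le B_n(x,s)(s-\overline{\varphi_0})+C\qquad\forall\,s\in\mathbb{R}.
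\]
As $\varphi_n-\overline{\varphi_0}$ has mean zero and is bounded in $H$, Poincar\'e's inequality gives $\|W_n\|_1\le C(1+\|\nabla W_n\|)$, and \eqref{mean} follows.

\emph{Step 3: testing by $\partial_tW_n$.} In this step we omit the index $n$ from $\varphi_n$, $W_n$, $\Jvec_n$ and $\gvec_n$. Let $w^\sigma(t):=\sigma^{-1}\int_t^{t+\sigma}w\,ds$. We average the equation in this way and test by $\partial_tW^\sigma\in V$. On $(0,T-\sigma)$ this yields
\[
\frac12\frac{d}{dt}\|\Jvec^\sigma\|^2+(\partial_t\varphi^\sigma,\partial_tW^\sigma)
=(\Jvec^\sigma,\partial_t\gvec^\sigma)-\big((\uvec_n\cdot\nabla\varphi)^\sigma,\partial_tW^\sigma\big).
\]
Here $\uvec_n\cdot\nabla\varphi\in L^2(Q)$, and
\[
\partial_t\varphi^\sigma\,\partial_tW^\sigma\ge\hat c_1|\partial_t\varphi^\sigma|^2,\qquad|\partial_tW^\sigma|\le C_n|\partial_t\varphi^\sigma|,\qquad\|\partial_t\gvec^\sigma\|\le C\|\partial_t\varphi^\sigma\|.
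\]
Multiplying by $t$ and integrating, we bound $\sqrt t\,\partial_t\varphi^\sigma$ in $L^2$ independently of $\sigma$. Thus $\varphi,W,\gvec\in H^1(\tau,T;H)$ for every $\tau>0$, with $W_t=\lambda_n(\cdot,\varphi)\varphi_t$ and $\|\gvec_t\|\le C\|\varphi_t\|$. Letting $\sigma\to0$, we see that $\|\Jvec\|^2$ has a locally absolutely continuous representative on $(0,T]$, and that
\begin{equation}\label{key}
\begin{split}
\frac12\frac{d}{dt}\|\Jvec\|^2+\hat c_1\|\varphi_t\|^2
&\le(\Jvec,\gvec_t)-\big(\uvec_n\cdot\lambda_n(\cdot,\varphi)\nabla\varphi,\varphi_t\big)\\
&\le C\big(1+\|\Jvec\|+\big\||\uvec_n|\,|\Jvec|\big\|\big)\,\|\varphi_t\|.
\end{split}
\end{equation}
The second inequality uses \eqref{point}, so its constant does not depend on $n$.

We now bound the derivatives of $\Jvec$ by $\varphi_t$. The equation says that $\dive\Jvec=\varphi_t+\uvec_n\cdot\nabla\varphi$ and $\Jvec\cdot\nvec=0$. The field $\gvec$ is a sum of terms $\ell(\varphi)\nabla b$, with $\ell$ and $b$ uniformly Lipschitz. Since $\curl(\ell(\varphi)\nabla b)=\nabla\ell(\varphi)\times\nabla b$, we have $\|\curl\Jvec\|=\|\curl\gvec\|\le C\|\nabla\varphi\|$. By {\bf (F2)} and \eqref{point}, $\Jvec\in V$ for a.e.\ $t$, and
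\[
\|\Jvec\|_V\le C\big(1+\|\Jvec\|+\|\varphi_t\|+\big\||\uvec_n|\,|\Jvec|\big\|\big).
\]
By \eqref{mult}, $\||\uvec_n|\,|\Jvec|\|\le\epsilon\|\Jvec\|_V+C_\epsilon\|\Jvec\|$. We use this with small $\epsilon$, first in the last inequality and then in \eqref{key}, and obtain
\[
\|\Jvec\|_V\le C\big(1+\|\Jvec\|+\|\varphi_t\|\big),\qquad
\frac{d}{dt}\|\Jvec\|^2+\hat c_1\|\varphi_t\|^2\le C\big(1+\|\Jvec\|^2\big).
\]
Multiply the second inequality by $t-\tau$, integrate from $\tau$, and let $\tau\to0$. In view of \eqref{Jn} and \eqref{mean}, this proves \eqref{high} for $W_n,\varphi_n,\Jvec_n$, uniformly in $n$.

\emph{Step 4: the limit.} By the Aubin--Lions lemma, a subsequence of $\varphi_n$ converges to some $\varphi$ in $L^2(Q)$ and a.e. In case {\bf (D)}, $\hvec[\mathcal T\varphi_n]$ vanishes where $|\varphi_n|\ge1$, and testing by $(\pm\varphi_n-1)_+$ gives $|\varphi_n|\le1$. In case {\bf (S)}, $|W_n|\to\infty$ a.e.\ on $\{|\varphi|\ge1\}$, so this set is negligible by \eqref{Jn}, \eqref{mean} and Fatou's lemma. In both cases $W_n\to B(\cdot,\varphi)$ a.e., and hence weakly in $L^2(0,T;V)$. Furthermore, $\gvec_n\to\gvec[\varphi]$ strongly and $\varphi_n\uvec_n\to\varphi\uvec$ weakly in $L^2(Q)^d$. So $\varphi$ solves \eqref{class}--\eqref{wCH}, and \eqref{low}, \eqref{high} follow by lower semicontinuity.
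\end{proof}

\section{Regularity and uniqueness}

We return to the coupled problem and begin with existence and strong regularity.

\begin{thm}\label{exist}
Suppose that {\bf (H1)}--{\bf (H4)} hold. Then \eqref{sy1}--\eqref{ics} has a weak solution. Every weak solution satisfies \eqref{mult}, \eqref{low} and \eqref{high}. In particular, $\varphi_t+\uvec\cdot\nabla\varphi=\dive\Jvec$ holds a.e.\ in $Q$, and each of its terms belongs to $L^2(\tau,T;H)$ for every $\tau>0$.
\end{thm}

\begin{proof}
Let $\mathcal C:=\{\phi\in L^2(Q):|\phi|\le1\}$. For $\phi\in\mathcal C$, let $\uvec[\phi]\in\mathcal U$ solve \eqref{wD} with $\phi$ in place of $\varphi$. Let $\mathcal S(\phi)\in\mathcal C$ be the solution given by Proposition \ref{conv} for this velocity. If $\phi_k\to\phi$ in $\mathcal C$, then
\[
\|\uvec[\phi_k]-\uvec[\phi]\|_{L^2(Q)}\le C\big\|(\nu(\phi_k)-\nu(\phi))\,\uvec[\phi]\big\|_{L^2(Q)}+C\|\phi_k-\phi\|_{L^2(Q)},
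\]
which tends to zero by dominated convergence. So $\mathcal S$ is continuous by \eqref{lipu}, and its range is relatively compact by \eqref{low}. Schauder's theorem gives a fixed point, that is, a weak solution.

For an arbitrary weak solution we have $\uvec\in\mathcal U$, so $\varphi$ is the unique solution in Proposition \ref{conv} and satisfies its estimates. The last assertion follows from \eqref{high}, \eqref{mult} and $|\nabla\varphi|\le C(1+|\Jvec|)$.
\end{proof}

\vspace{3mm}\noindent
\textbf{Strict separation.}
In case {\bf (S)}, estimate \eqref{high} shows that $\varphi(t)$ is close to $\pm1$ only on a small set. The iteration of \cite{P} turns this into a pointwise bound. We keep track of its dependence on $t$.

\begin{prop}\label{sep}
In case {\bf (S)}, every weak solution satisfies, for all $t\in(0,T]$,
\begin{equation}\label{sepest}
\|\varphi(t)\|_\infty\le1-e^{-C/\sqrt t},\qquad\|B(\cdot,\varphi(t))\|_\infty\le C/\sqrt t.
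\end{equation}
\end{prop}

\begin{proof}
Fix $t_0\in(0,T]$ and $0<\delta\le\min\{t_0/2,1/4\}$, and use the time variable $\sigma:=(t-t_0)/\delta\in(-1,0)$. For $j\ge0$ put
\[
k_j:=1-\delta(1+2^{-j}),\qquad w_j:=\delta^{-1}(\varphi-k_j)_+,\qquad I_j:=\big(-\tfrac12-2^{-j-1},0\big).
\]
Then $0\le w_j\le2$. Let $Y_j$ be the measure of $\{\varphi>k_j\}$ in $\Omega\times I_j$. On this set $\delta\lambda\ge\hat c_1/2$. When \eqref{wCH} is tested by $w_j$, the convective term vanishes, and \eqref{flux} gives
\[
\frac{d}{d\sigma}\|w_j\|^2+\frac{\hat c_1}{2}\|\nabla w_j\|^2\le C\,|\{x\in\Omega:\varphi>k_j\}|.
\]
Let $\chi_j(\sigma)$ be the piecewise linear cutoff that vanishes at the left end of $I_j$ and equals $1$ on $I_{j+1}$. Multiplying by $\chi_j^2$ and using {\bf (F4)}, we get $\|\chi_jw_j\|^2_{L^{2+4/d}(\Omega\times I_j)}\le C2^jY_j$. Since $w_j\ge2^{-j-1}$ where $\varphi>k_{j+1}$,
\[
Y_{j+1}\le(C\,8^jY_j)^{1+2/d}.
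\]
By {\bf (F5)} there is $\epsilon_*>0$, independent of $\delta$ and $t_0$, such that $Y_0\le\epsilon_*$ implies $Y_j\to0$. In that event $\varphi(t_0)\le1-\delta$, by continuity in $H$.

Now $B(x,s)\ge\hat c_1|\log(1-s)|$ for $s\ge0$. Thus \eqref{high} gives $Y_0\le Ct_0^{-1/2}/|\log(2\delta)|$. All conditions on $\delta$ are therefore met by $\delta=\exp(-C'/\sqrt{t_0})$, with $C'$ large and independent of $t_0$. The lower bound for $\varphi$ is proved in the same way. The bound for $B$ follows from $|B(x,s)|\le\hat c_2|\log(1-|s|)|$.
\end{proof}

\vspace{3mm}\noindent
\textbf{H\"older continuity.}
We next prove a scale invariant oscillation estimate up to the boundary. The only bound on the velocity that it uses is \eqref{mult}.

\begin{lem}\label{holder}
Let $[\uvec,\varphi]$ be a weak solution, $x_0\in\overline\Omega$, $0<R\le R_0$ and $R^2\le t_0\le T$. Suppose that $\lambda(\cdot,\varphi)\le\Lambda$ a.e.\ in $Q_R(x_0,t_0)$. Then there is $\gamma_\Lambda\in(0,1)$, independent of $x_0,t_0,R$, such that
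\[
\osc_{Q_r(x_0,t_0)}\varphi\le C_\Lambda\,(r/R)^{\gamma_\Lambda}\qquad\forall\,r\in(0,R].
\]
\end{lem}

\begin{proof}
In this proof all constants may depend on $\Lambda$, and we omit the centers. By iteration, it suffices to find $\vartheta<1$ such that
\begin{equation}\label{decay}
\osc_{Q_{r/2}}\varphi\le\vartheta\osc_{Q_{2r}}\varphi+Cr\qquad\mbox{whenever }2r\le R.
\end{equation}
We pass to the variables $((x-x_0)/r,(t-t_0)/r^2)$. The new velocity is $r\uvec$, which we again call $\uvec$. It satisfies \eqref{mult} on the dilated domain with the constant $C_*r^\alpha\le C_*$.

Let $\omega:=\osc_{Q_2}\varphi$, which we may assume positive. One of the functions $2(\varphi-\inf_{Q_2}\varphi)/\omega$ and $2(\sup_{Q_2}\varphi-\varphi)/\omega$ is at least $1$ on at least half of $\Omega_1\times(-2,-1)$. We call it $y$. It is nonnegative in $Q_2$, and it solves
\[
y_t+\uvec\cdot\nabla y=\dive(\lambda\nabla y+\bvec)
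\]
weakly with zero flux on the boundary, where $\bvec=\pm2r\hvec[\varphi]/\omega$. Let $\delta\in(0,1/4)$ be a constant to be fixed, and put $L:=\log(1/\delta)$. If $\sup|\bvec|>\delta$, then $\omega\le Cr/\delta$ and \eqref{decay} holds. So we assume $|\bvec|\le\delta$.

Let $G(s):=s-1-\log s$ for $0<s\le1$, and $G(s):=0$ for $s\ge1$. On $[\delta,\infty)$ the function $G'$ is Lipschitz, and $(G')^2\le G''\le\delta^{-2}$ a.e. Put $w:=G(y+\delta)$ in $Q_2$. Then $0\le w\le L$, and $w=0$ where $y\ge1$. Testing by $G'(y+\delta)\chi$ with $\chi\ge0$, and using Young's inequality, we obtain
\begin{equation}\label{sub}
\begin{split}
&\langle y_t,G'(y+\delta)\chi\rangle+(\lambda\nabla w,\nabla\chi)+\frac{\hat c_1}{2}\int|\nabla w|^2\chi\,dx\\
&\qquad\le C\int(\chi+|\nabla\chi|)\,dx+\int|\uvec|\,|\nabla w|\,\chi\,dx.
\end{split}
\end{equation}
We shall take $\chi=\zeta^2$ and $\chi=\zeta^2(w-l)_+$, with a cutoff $\zeta$ supported in $B_2$ in space. In both cases the test function is $\zeta^2$ times a Lipschitz function of $y$, so the chain rule applies to the first term.

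First let $\chi=\zeta(x)^2$. Since $\|\zeta\uvec\|\le C_\zeta$, we get for $-4<s<t<0$
\begin{equation}\label{logest}
\int\zeta^2w(t)\,dx+\frac{\hat c_1}{4}\int_s^t\!\!\int\zeta^2|\nabla w|^2\,dx\,dt'\le\int\zeta^2w(s)\,dx+C_\zeta.
\end{equation}
With $\zeta=1$ on $B_{3/2}$, this bounds the integral of $|\nabla w|^2$ over $\Omega_{3/2}\times(-2,-1)$ by $CL$. The times $s\in(-2,-1)$ at which $w(s)$ vanishes on at least a quarter of $\Omega_1$ form a set of measure at least $1/4$. At one of them, $\int_{\Omega_{3/2}}|\nabla w(s)|^2dx\le CL$. Poincar\'e's inequality then gives $\int_{\Omega_{3/2}}w(s)\,dx\le CL^{1/2}$. We use \eqref{logest} again, now with $\zeta$ supported in $B_{3/2}$ and equal to $1$ on $B_1$. It yields $\int_{\Omega_1}w(t)\,dx\le CL^{1/2}$ for $-1<t<0$. Since $w\le L$,
\begin{equation}\label{wL2}
\|w\|_{L^2(Q_1)}\le CL^{3/4}.
\end{equation}

Next let $l\ge1$, and put $l_j:=l(1-2^{-j})$, $r_j:=(1+2^{-j})/2$, $w_j:=(w-l_j)_+$ and $Y_j:=\|w_j\|^2_{L^2(Q_{r_j})}$. The set $A_j:=\{w>l_{j+1}\}\cap Q_{r_j}$ has measure at most $4^{j+1}l^{-2}Y_j$. We take $\chi=\zeta^2w_{j+1}$ in \eqref{sub}, where $\zeta$ is a standard parabolic cutoff between $Q_{r_{j+1}}$ and $Q_{r_j}$. By \eqref{mult}, the last term of \eqref{sub} is at most
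\[
\|\zeta\nabla w_{j+1}\|\,\big(\epsilon\|\nabla(\zeta w_{j+1})\|+C_\epsilon\|\zeta w_{j+1}\|\big).
\]
For small $\epsilon$ the gradient terms can be absorbed, and {\bf (F4)} gives
\[
\|\zeta w_{j+1}\|^2_{L^{2+4/d}(Q_1)}\le C4^j(Y_j+|A_j|)\le C16^jY_j.
\]
By H\"older's inequality,
\[
Y_{j+1}\le C16^jY_j|A_j|^{\frac{2}{d+2}}\le C64^j\,l^{-\frac{4}{d+2}}\,Y_j^{1+\frac{2}{d+2}}.
\]
By {\bf (F5)}, $Y_j\to0$ if $l^2\ge CY_0$. With \eqref{wL2} we conclude that $w\le CL^{3/4}$ in $Q_{1/2}$, where $C$ does not depend on $\delta$.

We now fix $\delta$ so small that $CL^{3/4}\le L/2-1$. Since $G(s)\ge-1-\log s$, it follows that $y\ge\sqrt\delta-\delta$ in $Q_{1/2}$. This proves \eqref{decay} with $\vartheta=1-(\sqrt\delta-\delta)/2$.
\end{proof}

\begin{cor}
Every weak solution is such that $\varphi$ is H\"older continuous on $\overline\Omega\times[\tau,T]$ and $\uvec\in L^\infty(\tau,T;L^q(\Omega)^d)$, for all $\tau\in(0,T)$ and $q<\infty$.
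\end{cor}

\begin{proof}
By {\bf (D)}, or by Proposition \ref{sep} in case {\bf (S)}, $\lambda(\cdot,\varphi)$ is bounded on $\Omega\times(\tau/2,T)$. Apply Lemma \ref{holder} and then Lemma \ref{darcy}(iii).
\end{proof}

\vspace{3mm}\noindent
\textbf{The initial layer.}
For uniqueness we must know how fast $\|\uvec(t)\|_q$ can grow as $t\to0$. In case {\bf (D)}, Lemma \ref{holder} applies down to the initial time. In case {\bf (S)} we need one more hypothesis, which says that $\varphi_0$ has no discontinuity at a pure phase.

\begin{description}
\item[(H5)] At every $x_0\in\overline\Omega$, at least one of the following holds:
\[
\lim_{r\to0}\|\varphi_0\|_{L^\infty(\Omega_r(x_0))}<1,\qquad\qquad\lim_{r\to0}\ \osc_{\Omega_r(x_0)}\varphi_0=0.
\]
\end{description}

This is true if $\|\varphi_0\|_\infty<1$. It is also true if $\varphi_0\in C^0(\overline\Omega)$, in which case $\varphi_0$ may equal $\pm1$ on open sets. The next lemma shows that local bounds for $\varphi_0$ persist for a short time. It relies on the integrability of the rate in \eqref{sepest}.

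\begin{lem}\label{layer}
Assume {\bf (S)}. Let $\varphi_0\le k$ a.e.\ in $\Omega_{2r}(x_0)$, and let $\epsilon>0$. Then there is $\tau>0$ such that every weak solution satisfies $\varphi\le k+\epsilon$ in $\Omega_r(x_0)\times(0,\tau)$. The corresponding statement holds for lower bounds.
\end{lem}

\begin{proof}
We have $k\ge-1$, and we may assume $k+\epsilon<1$. Constants in this proof may depend on $x_0,r,k,\epsilon$. Choose $\xi\in C^2(\overline\Omega)$ with $\partial\xi/\partial\nvec=0$, $\xi>1$ in $\Omega_r(x_0)$ and $\xi<0$ outside $\Omega_{2r}(x_0)$. For instance, run the Neumann heat flow for a short time from a continuous function that equals $2$ on $B_r(x_0)$ and $-1$ outside $B_{2r}(x_0)$.

Put $E_j:=\{\xi>1-2^{-j}\}$. Let $\zeta_j\in[0,1]$ be a smooth function of $\xi$ that equals $1$ on $E_{j+1}$, vanishes outside $E_j$, and satisfies $|\nabla\zeta_j|^2+|\Delta(\zeta_j^2)|\le C4^j$. Then $\partial\zeta_j/\partial\nvec=0$. Set
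\begin{align*}
&k_j:=k+\epsilon(1-2^{-j-1}),&&w_j:=(\varphi-k_j)_+,\\
&y_j(t):=|\{\varphi(t)>k_j\}\cap E_j|,&&Y_j:=\int_0^\tau t^{-1/2}y_j(t)\,dt.
\end{align*}

We test \eqref{wCH} by $\zeta_j^2w_j$, which vanishes at $t=0$. Apart from the nonnegative term $\int\lambda\zeta_j^2|\nabla w_j|^2dx$, the unbounded coefficient $\lambda$ occurs only in $(\lambda w_j\nabla\varphi,\nabla(\zeta_j^2))$. To treat this term, let $G_j(x,s):=\int_{k_j}^s(\sigma-k_j)_+\lambda(x,\sigma)\,d\sigma$. This function vanishes for $s\le k_j$, and $|\nabla_xG_j|\le C$. Since the $k_j$ lie in a compact subset of $(-1,1)$, \eqref{sepest} gives
\[
0\le G_j(\cdot,\varphi)\le2\big(B(\cdot,\varphi)-B(\cdot,k_j)\big)_+\le Ct^{-1/2}.
\]
An integration by parts therefore yields
\begin{align*}
\big|(\lambda w_j\nabla\varphi,\nabla(\zeta_j^2))\big|
&=\big|\big(G_j(\cdot,\varphi),\Delta(\zeta_j^2)\big)+\big((\nabla_xG_j)(\cdot,\varphi),\nabla(\zeta_j^2)\big)\big|\\
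&\le C4^jt^{-1/2}y_j.
\end{align*}
The convective term equals $-(\zeta_j\nabla w_j,\zeta_jw_j\uvec)$. By \eqref{mult} and $w_j\le2$, this term and the one containing $\hvec[\varphi]$ are together at most $\frac{\hat c_1}{2}\|\zeta_j\nabla w_j\|^2+C4^jy_j$ in absolute value. Hence
\[
\sup_{(0,\tau)}\|\zeta_jw_j\|^2+\int_0^\tau\|\zeta_jw_j\|_V^2\,dt\le C4^jY_j.
\]
On $\{\varphi>k_{j+1}\}\cap E_{j+1}$ we have $\zeta_jw_j\ge\epsilon2^{-j-2}$. Using the embedding $V\subset L^4(\Omega)$, we infer that
\[
\sup_{(0,\tau)}y_{j+1}+\int_0^\tau y_{j+1}^{1/2}\,dt\le C16^jY_j.
\]
Since $t^{-1/2}\in L^{3/2}(0,T)$, it follows that
\[
Y_{j+1}\le C\Big(\int_0^\tau y_{j+1}^3\,dt\Big)^{1/3}\le C\,(16^jY_j)^{7/6},
\]
with $C$ independent of $\tau$. Finally, $Y_0\le2|\Omega|\sqrt\tau$. For small $\tau$, {\bf (F5)} gives $Y_j\to0$, which is the assertion. Lower bounds are obtained in the same way.
\end{proof}

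\begin{prop}\label{vel}
Assume either {\bf (D)}, or {\bf (S)} and {\bf (H5)}. Then, for every $q\in(2,\infty)$, every weak solution satisfies
\begin{equation}\label{uq}
\|\uvec(t)\|_q\le C_q\,t^{(\alpha-1)/2}\qquad\mbox{for a.e. }t\in(0,T).
\end{equation}
The constant may depend on $\varphi_0$ in case {\bf (S)}, but not in case {\bf (D)}.
\end{prop}

\begin{proof}
By Lemma \ref{darcy}(iii), it suffices to find $c\in(0,T^{-1/2}]$ such that
\begin{equation}\label{smallosc}
|\varphi(x,t)-\varphi(y,t)|\le\epsilon_q\qquad\mbox{whenever }|x-y|\le c\sqrt t,\ \ 0<t\le T.
\end{equation}
In case {\bf (D)} this follows from Lemma \ref{holder}, with $\Lambda=\hat c_2$ and $R=\min\{R_0,\sqrt t\}$.

In case {\bf (S)}, we apply {\bf (H5)} and Lemma \ref{layer} at each point of $\overline\Omega$ and pass to a finite cover. This gives $r_1,\tau_1,\delta_1>0$ such that, for every $x\in\overline\Omega$, one of two alternatives holds on $\Omega_{r_1}(x)\times(0,\tau_1)$: the oscillation of $\varphi$ is at most $\epsilon_q$, or $|\varphi|\le1-\delta_1$. For $t<\tau_1$ and small $c$, the first alternative gives \eqref{smallosc} directly. Under the second we apply Lemma \ref{holder} with $R=\min\{R_0,r_1,\sqrt t\}$. For $t\ge\tau_1$ we apply Proposition \ref{sep} and then Lemma \ref{holder} with $R=\min\{R_0,\sqrt{\tau_1/2}\}$.
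\end{proof}

\vspace{3mm}\noindent
\textbf{Uniqueness and stability.}
We can now prove the main result.

\begin{thm}\label{main}
Suppose that {\bf (H1)}--{\bf (H3)} hold and $d\in\{2,3\}$. For $i=1,2$, let $[\uvec_i,\varphi_i]$ be weak solutions to \eqref{sy1}--\eqref{ics} with data $\varphi_{0,i}$ and $\vvec_i$ satisfying {\bf (H4)}. In case {\bf (S)}, assume in addition that $\varphi_{0,1}$ satisfies {\bf (H5)} and that $\overline{\varphi_{0,1}}=\overline{\varphi_{0,2}}$. Then, for every $p\in[1,2)$,
\begin{equation}\label{stab}
\begin{split}
&\|\varphi_2-\varphi_1\|_{C^0([0,T];V')\cap L^2(0,T;H)}+\|\uvec_2-\uvec_1\|_{L^1(0,T;L^p(\Omega)^d)}\\
&\qquad\le C_p\big(\|\varphi_{0,2}-\varphi_{0,1}\|_{V'}+\|\vvec_2-\vvec_1\|_{L^2(Q)}\big).
\end{split}
\end{equation}
The constant depends on the forces only through $\|\vvec_1\|_{L^\infty(Q)}$. It is independent of the initial data in case {\bf (D)}, and it may depend on $\varphi_{0,1}$ in case {\bf (S)}.

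In particular, the weak solution is unique for all data satisfying {\bf (H4)} in case {\bf (D)}, and for all data satisfying {\bf (H4)} and {\bf (H5)} in case {\bf (S)}.
\end{thm}

\begin{proof}
Since $\Omega$ is bounded, we may increase $p$. We thus assume that $p=2q/(q+2)\ge p_0$ for some
\begin{equation}\label{choice}
q>d/\alpha.
\end{equation}
The conjugate exponent of $p$ is $p'=2q/(q-2)$. Put $\varphi:=\varphi_2-\varphi_1$, $\uvec:=\uvec_2-\uvec_1$, $\vvec:=\vvec_2-\vvec_1$ and $U:=1+\|\uvec_1\|_q$. Let $\psi$ solve \eqref{neu}, so that \eqref{diff} holds.

The difference of the two Darcy laws reads
\[
P\big(\nu(\varphi_2)\uvec\big)=P\big(\fvec[\varphi_2]-\fvec[\varphi_1]+\vvec-(\nu(\varphi_2)-\nu(\varphi_1))\,\uvec_1\big).
\]
Lemma \ref{darcy}(i) and H\"older's inequality give
\begin{equation}\label{du}
\|\uvec\|_p+\|\varphi\,\uvec_1\|_p\le C_q\big(\|\vvec\|+U\|\varphi\|\big).
\end{equation}
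By the Gagliardo--Nirenberg inequality,
\[
\|\nabla\psi\|_{p'}\le C_q\|\nabla\psi\|^{1-d/q}\|\varphi\|^{d/q}\le C_q\|\varphi\|.
\]
Hence, by Young's inequality,
\begin{align*}
|(\varphi\,\uvec_1+\varphi_2\uvec,\nabla\psi)|
&\le C_q\|\vvec\|\,\|\varphi\|+C_qU\,\|\varphi\|^{1+d/q}\|\nabla\psi\|^{1-d/q}\\
&\le\frac{\hat c_1}{4}\|\varphi\|^2+C_q\|\vvec\|^2+C_qU^{\frac{2q}{q-d}}\|\nabla\psi\|^2.
\end{align*}
The term $\overline\varphi\int_\Omega\widetilde B\,dx$ in \eqref{diff} vanishes in case {\bf (S)}. In case {\bf (D)} it is at most $C|\overline\varphi|\,\|\varphi\|$, because $|\widetilde B|\le\hat c_2|\varphi|$. The quantity $\mathcal E:=\|\nabla\psi\|^2+\overline\varphi^{\,2}$ is equivalent to $\|\varphi\|_{V'}^2$, and $\overline\varphi$ is constant in time. We thus obtain
\begin{equation}\label{gron}
\frac{d}{dt}\,\mathcal E+\hat c_1\|\varphi\|^2\le C_q\,U^{\frac{2q}{q-d}}\,\mathcal E+C_q\|\vvec\|^2.
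\end{equation}
By Proposition \ref{vel},
\[
U^{\frac{2q}{q-d}}\le C_q\,t^{-\frac{(1-\alpha)q}{q-d}},
\]
and this function is integrable on $(0,T)$ by \eqref{choice}. Gronwall's lemma gives the estimate for $\varphi$ in \eqref{stab}. The estimate for $\uvec$ then follows from \eqref{du}, since $U\in L^2(0,T)$.
\end{proof}

\begin{oss}\label{last}
Consider case {\bf (S)} without {\bf (H5)}. By Proposition \ref{sep}, $\varphi(\tau)$ satisfies {\bf (H5)} for every $\tau>0$. Two weak solutions with the same force that agree at a positive time therefore agree at all later times. Moreover, {\bf (H5)} is not needed for uniqueness if $N_4(1-\hat\nu_1/\hat\nu_2)<1$. Indeed, \eqref{meyers} then gives $\uvec_1\in L^\infty(0,T;L^4(\Omega)^d)$. Since $N_{4/3}=N_4$, it also gives \eqref{du} for $q=4$, so that \eqref{gron} holds with bounded $U$. We do not know whether {\bf (H5)} can be dropped in case {\bf (S)} for an arbitrary viscosity contrast.
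\end{oss}

\end{document}
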